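\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\nto}{\nrightarrow}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fraisse}{Fra\"\i{}ss\'e}
\newcommand{\Nesetril}{Ne\v{s}et\v{r}il}

\title[Rayless graphs and maximal antichains]{Rayless graphs and the maximal antichains in the homomorphism order of countable graphs}
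\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the independence problem of \Nesetril{} and Shelah for finite sets of countable graphs. A finite antichain with at least two members is maximal in the homomorphism order if and only if it forms a homomorphism duality. The forbidden side of this duality consists of the members that are equivalent to rayless graphs. The same holds for countable antichains of connected graphs, but not for all countable antichains.

We also answer their question on incomparability below a given graph. If $G<H$ and $G$ is not bipartite, then some graph below $H$ is incomparable with $G$, unless $G$ is the greatest graph strictly below $H$.

For every finite size at least two we construct continuum many maximal antichains in which no member is equivalent to a finite graph. We show that no Borel condition singles out the rayless graphs that have a dual.

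The main tool is a sparse incomparability theorem for rayless targets, obtained from products with infinite shift graphs.
\end{abstract}
\maketitle

\section*{Introduction}
The existence of a homomorphism is a quasi-order on graphs, known as the homomorphism order \cite{HelNes04}. One of the first things to ask about an order is which of its antichains are maximal. For finite undirected graphs, Erd\H{o}s's theorem on girth and chromatic number \cite{Erd59} leaves only the finite maximal antichains $\{K_1\}$ and $\{K_2\}$. For finite digraphs there are many more. They were traced back to homomorphism dualities by \Nesetril{} and Tardif for size two \cite{NesTar03}, and by Foniok, \Nesetril{} and Tardif in general \cite{FonNesTar08}. In the language of Ahlswede, Erd\H{o}s and Graham \cite{AhlErdGra95}, almost all of these antichains split (cf.\ also \cite{FonNes08}). Infinite maximal antichains of finite graphs may or may not split \cite{DufErdNesSou07}.

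In \cite{NesShe03}, \Nesetril{} and Shelah raised the question for countable graphs and called it the \emph{independence problem}: which antichains can be extended? Here the argument by girth and chromatic number breaks down, because of universal graphs. For instance, the triangle and the universal triangle-free graph form a maximal antichain. \Nesetril{} and Shelah proved that $\{K_1\}$, $\{K_2\}$ and $\{K_\omega\}$ are the only maximal antichains of size one. They derived examples of every finite size from a theorem of Cherlin, Shelah and Shi \cite{CheSheShi99}, and they gave sufficient conditions for a finite antichain to be extendable. All their examples of size at least two contain a finite graph, and it has been suggested that this is always so (cf.\ the introduction of \cite{FonNesTar08}). They also asked whether the incomparability lemma of \Nesetril{} and R\"odl \cite{NesRoe89} holds for countable graphs, and they proved it under a connectivity assumption on the upper graph. We are not aware of later progress on these questions.

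In this paper we show that all three questions are governed by \emph{rayless} graphs, that is, graphs without infinite paths. These play the part that finite graphs play in the classical arguments.

In Section~\ref{s2} we answer the question on incomparability. The lemma holds for countable graphs, apart from one obvious obstruction. The proof also gives a short new proof of the theorem on antichains of size one.

Section~\ref{s3} contains the main result. It says that finite maximal antichains, and countable maximal antichains of connected graphs, are dualities whose forbidden side is rayless. This is true in the whole order and below any given graph. We also construct a countable maximal antichain that does not split, so the assumptions cannot be dropped.

In Section~\ref{s4} we construct duals as \Fraisse{} limits of coloured graphs. We obtain maximal antichains of every finite size at least two in which all members have infinite chromatic number. Thus a maximal antichain need not contain a finite graph.

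For finite digraphs one knows in addition which digraphs can be forbidden in a duality \cite{FonNesTar08}. We do not give such a structural description for countable graphs. Instead, we show in Section~\ref{s5} that there is no Borel description, even among connected graphs that fall into finite components when one vertex is deleted.

Section~\ref{s6} is devoted to the theorem on shift graphs that underlies the earlier sections. It does not depend on them. The proof of the main result is completed in Section~\ref{s7}.

\section{Preliminaries}\label{s1}
A \emph{graph} is non-empty, finite or countably infinite, undirected, and without loops. We write $X\to Y$ if there is a homomorphism from $X$ to $Y$, and we say that $X$ \emph{maps to} $Y$. If $X\to Y$ and $Y\to X$, then $X$ and $Y$ are \emph{equivalent}. If $X\to Y$ and $Y\nto X$, then we write $X<Y$. Every graph maps to the infinite complete graph $K_\omega$. Every bipartite graph is equivalent to $K_1$ or to $K_2$. Hence bipartite graphs and $K_\omega$ are comparable with all graphs.

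Disjoint unions are written as sums, and $X\times Y$ is the categorical product. A sum maps to a graph if and only if all its summands do. A graph maps to a product if and only if it maps to all factors. A connected graph maps to a sum if and only if it maps to a summand.

By $N_X(v)$ we denote the subgraph of $X$ induced by the neighbours of $v$. It may be empty, in which case it maps to every graph and no graph maps to it. The graph $\cone(Z)$ consists of $Z$ and a new vertex, the \emph{apex}, adjacent to all vertices of $Z$. So $\cone(Z)\to X$ if and only if $Z\to N_X(v)$ for some vertex $v$.

We use two classical facts. By \emph{Erd\H{o}s's theorem} \cite{Erd59}, there are finite connected graphs of arbitrarily large girth and chromatic number. By \emph{compactness}, a graph maps to a finite graph $B$ whenever all its finite subgraphs do.

\subsection*{Antichains and dualities}
An \emph{antichain} is a set of graphs with no homomorphism between distinct members. It is \emph{maximal} if every graph is comparable with a member. An antichain of graphs $<H$ is \emph{maximal below $H$} if every graph $X<H$ is comparable with a member.

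\begin{definition}
A pair $(\cF,\cD)$ of sets of graphs is a \emph{duality} if every graph $X$ satisfies exactly one of the following:
\begin{enumerate}
\item $F\to X$ for some $F\in\cF$,
\item $X\to D$ for some $D\in\cD$.
\end{enumerate}
If this is required only for $X<H$, then we speak of a \emph{duality below $H$}. An antichain \emph{splits} if it is the disjoint union of the two sides of a duality.
\end{definition}

If $(\cF,\{D\})$ is a duality, then $D$ is called a \emph{dual} of $\cF$, or of $F$ if $\cF=\{F\}$. If $F_1,\dots,F_r$ have duals, then the product of these is a dual of $\{F_1,\dots,F_r\}$. The basic existence result is the following (see \cite{HubNes09} for a combinatorial proof).

\begin{theorem}[{\cite[Thm.~4]{CheSheShi99}}]\label{css}
Every finite set of finite connected graphs, each with at least one edge, has a dual.\qed
\end{theorem}

\subsection*{Rayless graphs}
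A \emph{ray} is a one-way infinite path. A graph is \emph{rayless} if it has no ray as a subgraph, and \emph{essentially rayless} if it is equivalent to a rayless graph. Finite graphs are rayless, and sums and cones of rayless graphs are rayless. Homomorphisms from $K_\omega$ are injective, so $R<K_\omega$ for every rayless graph $R$.

\subsection*{Shift graphs}
For $k\ge1$, the vertices of the \emph{shift graph} $\Sh_k$ of Erd\H{o}s and Hajnal \cite{ErdHaj68} are the strictly increasing $k$-tuples of natural numbers. Whenever $n_1<\dots<n_{k+1}$, the tuples $(n_1,\dots,n_k)$ and $(n_2,\dots,n_{k+1})$ are adjacent. The following is a weak form of a well-known fact.

\begin{lemma}\label{oddgirth}
If $\ell$ is odd and $2\ell<k$, then $\Sh_k$ has no closed walk of length $\ell$. In particular, $\Sh_7$ is triangle-free, and a non-bipartite graph maps to $\Sh_k$ for only finitely many $k$.
\end{lemma}
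\begin{proof}
In one step of a walk, an entry in position $p$ with $1<p<k$ moves to position $p-1$ or $p+1$. So the entry that starts in position $\ell+1$ survives $\ell$ steps, and its position changes by an odd number. Since the entries of a tuple are distinct, the walk is not closed.
\end{proof}

\section{Incomparability below a given graph}\label{s2}
Let us start from the main theorem of \cite{NesShe03}.

\begin{theorem}[{\cite[\S1]{NesShe03}}]\label{partner}
For every non-bipartite graph $G<K_\omega$ there is a graph incomparable with $G$.
\end{theorem}

For finite graphs more is known. If $G<H$ and $G$ is not bipartite, then an incomparable graph can be found strictly below $H$ \cite{NesRoe89}. \Nesetril{} and Shelah ask in \cite[\S1]{NesShe03} whether this remains true for countable graphs, and they give a partial answer in \cite[\S6]{NesShe03}.

An example of theirs shows that an exception has to be made. Let $U$ be a dual of $K_3$, and put
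\[P:=U\times K_3.\]
Then $X\to P$ if and only if $X$ is triangle-free and $3$-colourable, that is, if and only if $X<K_3$. So no graph below $K_3$ is incomparable with $P$. We show that every exception is of this kind.

\begin{theorem}\label{incomp}
Let $G<H$, where $G$ is not bipartite. Then the following are equivalent:
\begin{enumerate}
\item some graph $G'<H$ is incomparable with $G$,
\item some graph $X<H$ does not map to $G$.
\end{enumerate}
In particular, (1) holds whenever there is a graph strictly between $G$ and $H$.
\end{theorem}

The proof needs two tools. The first says that the absence of homomorphisms is always witnessed by a rayless graph. The construction is the one in \cite[\S4]{NesShe03}, and we include the argument.

\begin{lemma}\label{approx}
Let $\cY$ be a countable set of graphs, and let $X$ be a graph that maps to no member of $\cY$. Then there is a rayless graph $R$ with $R\to X$ that maps to no member of $\cY$.
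\end{lemma}
\begin{proof}
If $X$ is finite, take $R=X$. Otherwise assume that $V(X)=\omega$, and let $X_n$ be induced by $\{0,\dots,n-1\}$. For $Y\in\cY$, the homomorphisms $X_n\to Y$ with $n\ge0$ form a countable tree under inclusion. It has no infinite branch, since $X\nto Y$. So there is a map $\rho_Y$ from this tree to $\omega_1$ such that $\rho_Y(g)<\rho_Y(f)$ whenever $g$ properly extends $f$. Choose $\alpha<\omega_1$ greater than all $\rho_Y(\emptyset)$.

The vertices of $R$ are the non-empty finite strictly decreasing sequences of ordinals less than $\alpha$. Two sequences $s,t$ are adjacent if one properly extends the other and $|s|-1$ is adjacent to $|t|-1$ in $X$. Then $s\mapsto|s|-1$ is a homomorphism from $R$ to $X$.

Suppose that $R$ contains a ray, and let $s$ be a shortest sequence on it. A neighbour of an extension of $s$ extends $s$, provided that it is not shorter than $s$. Hence all vertices after $s$ on the ray properly extend $s$. They form a ray again. Repeating the argument, we obtain an infinite chain of sequences, and thus an infinite decreasing sequence of ordinals. So $R$ is rayless.

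Finally, suppose that $h\colon R\to Y$ is a homomorphism, where $Y\in\cY$. For a sequence $s$ that is empty or a vertex of $R$, let $h_s\colon X_{|s|}\to Y$ send $i$ to the image under $h$ of the initial segment of $s$ of length $i+1$. This is a homomorphism. Let $s_0$ be empty, and obtain $s_{n+1}$ by appending $\rho_Y(h_{s_n})$ to $s_n$. Inductively, $s_{n+1}$ is a vertex of $R$ and $h_{s_{n+1}}$ properly extends $h_{s_n}$. So the ordinals $\rho_Y(h_{s_n})$ decrease forever, a contradiction.
\end{proof}

The second tool says that rayless graphs do not notice multiplication by a shift graph. Its proof is given in Section~\ref{s6}.

\begin{theorem}\label{sparse}
Let $R$ be a rayless graph, let $X$ be any graph, and let $k\ge1$. If $\Sh_k\times X\to R$, then $X\to R$.
\end{theorem}

For $X=K_\omega$ this shows that no shift graph maps to a rayless graph. Since $\Sh_7\times K_3\to P$, it also shows that $P$ maps to no triangle-free rayless graph.

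\begin{proof}[Proof of Theorem~\ref{incomp}]
Clearly (1) implies (2). Assume (2). By Lemma~\ref{approx} there is a rayless $R$ with $R\to X$ and $R\nto G$. Then $R<H$. Choose $k$ with $G\nto\Sh_k$, and put $Y:=\Sh_k\times H$. Then $G\nto Y$, and therefore $Y<H$.

Suppose that both $R$ and $Y$ are comparable with $G$. Then $Y\to G\to R$. Theorem~\ref{sparse} gives $H\to R\to X$, contrary to $X<H$. So one of $R$ and $Y$ can be taken for $G'$.
\end{proof}

Theorem~\ref{partner} is the case $H=K_\omega$. There, condition (2) follows by applying Lemma~\ref{approx} to $K_\omega$.

\section{Maximal antichains of countable graphs}\label{s3}

\subsection{Antichains that split}
Theorem~\ref{incomp} describes the antichains of size one that are maximal below $H$. Our main result extends it to larger antichains.

\begin{theorem}\label{main}
Let $H$ be a graph, and let $\cA$ be a non-empty antichain of non-bipartite graphs $<H$. Suppose that $\cA$ is finite, or that $\cA$ is countable and consists of connected graphs. Let $\cF$ be the set of essentially rayless members of $\cA$, and let $\cD:=\cA\setminus\cF$. Then the following are equivalent:
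\begin{enumerate}
\item $\cA$ is maximal below $H$,
\item $(\cF,\cD)$ is a duality below $H$.
\end{enumerate}
If these conditions hold and all members of $\cA$ are connected, then $|\cD|=1$.
\end{theorem}

We defer the proof to Section~\ref{s7} and first draw the consequences for the independence problem.

\begin{corollary}\label{whole}
Let $\cA$ be an antichain with at least two members. Suppose that $\cA$ is finite, or that $\cA$ is countable and consists of connected graphs. Define $\cF$ and $\cD$ as above. Then $\cA$ is maximal if and only if $(\cF,\cD)$ is a duality. In this case both $\cF$ and $\cD$ are non-empty.
\end{corollary}
\begin{proof}
If $(\cF,\cD)$ is a duality, then $\cA$ is maximal. Conversely, let $\cA$ be maximal. No member is comparable with all graphs, so all members are non-bipartite and $<K_\omega$. By Theorem~\ref{main}, $(\cF,\cD)$ is a duality below $K_\omega$.

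No member of $\cF$ maps to $K_1$, so $\cD\ne\emptyset$. Lemma~\ref{approx}, applied to $K_\omega$, gives a graph $R<K_\omega$ that maps to no member of $\cD$. So $\cF\neq\emptyset$. Therefore the graphs equivalent to $K_\omega$ also satisfy exactly one of the two alternatives.
\end{proof}

In particular, such an antichain can be extended if all of its members are essentially rayless, and also if none of them is. In the other direction, duals give rise to maximal antichains.

\begin{lemma}\label{fromdual}
Let $D$ be a dual of a finite set $\cF$ of non-bipartite graphs. Then $D$ maps to no rayless graph. If $\cF$ is an antichain of rayless graphs, then $\cF\cup\{D\}$ is a maximal antichain.
\end{lemma}
\begin{proof}
By Lemma~\ref{oddgirth}, no member of $\cF$ maps to $\Sh_k$ if $k$ is large. Then $\Sh_k\to D$, and the first claim follows from Theorem~\ref{sparse}. So in the second claim $D$ maps to no member of $\cF$. By the definition of a dual, no member of $\cF$ maps to $D$, and every graph is comparable with a member of $\cF\cup\{D\}$.
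\end{proof}

\begin{corollary}\label{two}
Up to equivalence of their members, the maximal antichains of size two are exactly the sets $\{F,D\}$, where $F$ is connected, non-bipartite and rayless, and $D$ is a dual of $F$.
\end{corollary}
\begin{proof}
These sets are maximal antichains by Lemma~\ref{fromdual}. Conversely, by Corollary~\ref{whole} we may assume that a given maximal antichain of size two consists of a non-bipartite rayless graph $F$ and a dual $D$ of $F$. Since $F\nto D$, some component $C$ of $F$ does not map to $D$. Then $F\to C$, and we may replace $F$ by $C$.
\end{proof}

\subsection{An antichain that does not split}
Connectedness cannot be omitted for infinite antichains, even if we allow other partitions than the one in Theorem~\ref{main}.

\begin{theorem}\label{nosplit}
There is a countably infinite maximal antichain that does not split.
\end{theorem}
\begin{proof}
List all finite connected triangle-free graphs that are not $3$-colourable. Delete every graph to which an earlier graph of the list maps. Call the remaining graphs $Y_0,Y_1,\dots$. Then $Y_m\nto Y_n$ for $m<n$, and every graph of the original list admits a homomorphism from some $Y_n$. By Erd\H{o}s's theorem the sequence is infinite.

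Next we choose finite connected triangle-free $3$-colourable graphs $Z_n$ such that
\[Z_m<Z_n\quad(m<n),\qquad Z_n\nto Y_m\quad(m\le n).\]
Let $B:=Y_0+\dots+Y_n+Z_{n-1}$, where $Z_{-1}:=K_1$. This graph is finite and triangle-free, so $P\nto B$. By compactness, some finite subgraph of $P$ does not map to $B$. Take its sum with $Z_{n-1}$ and join the components by bridges to obtain $Z_n$. Note that $Z_n$ is not bipartite, since $Z_n\nto Y_0$.

Put $A_n:=Y_n+Z_n$. Using Theorem~\ref{css}, let $D_n$ be a dual of $\{Y_0,\dots,Y_{n-1},Z_n\}$. We will show that
\[\cA:=\{P\}\cup\{A_n\mid n\in\omega\}\cup\{D_n\mid n\in\omega\}\]
is as required. All its members are triangle-free; for $D_n$ this follows from $Z_n\to K_3$. By Lemma~\ref{fromdual}, $D_n$ maps to no finite graph. In particular, $P$ is the only $3$-colourable member. Moreover, $Y_n\to D_n$, and $Z_m\to D_n$ for $m<n$.

We check that $\cA$ is an antichain.
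\begin{enumerate}
\item No other member maps to $P$, since $P$ is $3$-colourable. We have $P\nto A_n$ because $A_n$ is finite and triangle-free, and $P\nto D_n$ because $Z_n\to P$.
\item We have $D_n\nto A_m$ because $A_m$ is finite. Also $A_m\nto D_n$, since $Y_m\nto D_n$ for $m<n$ and $Z_m\nto D_n$ for $m\ge n$.
\item For $m<n$ we have $Y_m\nto A_n$ and $Z_n\nto A_m$. So $A_m$ and $A_n$ are incomparable.
\item For $m<n$, the graph $Y_m$ maps to $D_m$ but not to $D_n$, and $Z_m$ maps to $D_n$ but not to $D_m$. So $D_m$ and $D_n$ are incomparable.
\end{enumerate}

To see that $\cA$ is maximal, let $X$ be any graph. If $X$ contains a triangle, then $P\to X$. If $X$ is triangle-free and $3$-colourable, then $X\to P$. In the remaining case, by compactness, there is a least $n$ with $Y_n\to X$. Then $A_n\to X$ if $Z_n\to X$, and $X\to D_n$ otherwise.

Finally, suppose that $\cA$ is the disjoint union of the sides of a duality $(\cF,\cD)$. The graph $K_3$ maps to no member, and $P$ is the only member that maps to it. Hence $P\in\cF$. On the other hand, $Z:=\sum_n Z_n$ is rayless, triangle-free and $3$-colourable, so no member maps to $Z$. We have $Z\nto D_n$ since $Z_n\nto D_n$, and $Z\nto A_n$ since $Z_{n+1}\nto A_n$. Hence $P\in\cD$, a contradiction.
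\end{proof}

\section{Locally coloured graphs}\label{s4}
In view of Corollary~\ref{whole}, a finite maximal antichain without finite members requires a duality for infinite rayless graphs. We obtain the duals as universal objects among graphs that are coloured by a fixed template. \Fraisse{} limits of structures equipped with a homomorphism to a template were studied in general by Pech and Pech \cite[\S4]{PecPec12}. We use a variant in which the colour of a vertex also restricts its neighbourhood.

\begin{definition}
A \emph{pattern} consists of a non-empty countable set $T$, a symmetric relation $\sim$ on $T$ (loops are allowed), and a graph $E_t$ for each $t\in T$. A graph $X$ is \emph{colourable} by this pattern if there is a map $c\colon V(X)\to T$ such that
\begin{enumerate}
\item $c(x)\sim c(y)$ for every edge $xy$,
\item $N_X(x)\to E_{c(x)}$ for every vertex $x$.
\end{enumerate}
\end{definition}

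\begin{proposition}\label{pattern}
For every pattern there is a colourable graph into which all colourable graphs embed.
\end{proposition}
\begin{proof}
A \emph{labelled graph} is a graph $X$ together with a map $c\colon V(X)\to T$ satisfying (1) and with a vertex $\lambda(x,y)$ of $E_{c(x)}$ for every ordered pair $(x,y)$ of adjacent vertices. We require that $\lambda(x,y)$ and $\lambda(x,z)$ be adjacent in $E_{c(x)}$ whenever $x,y,z$ form a triangle. This says that $\lambda(x,\cdot)$ is a homomorphism from $N_X(x)$ to $E_{c(x)}$. So a graph is colourable if and only if it can be labelled.

We regard labelled graphs as relational structures, with one unary or binary symbol for each label. The finite ones form a hereditary class with countably many isomorphism types. This class is closed under disjoint unions and free amalgams, because every edge and every triangle of a free amalgam lies in one of the two factors. By \Fraisse's theorem \cite[\S7.1]{Hod93}, it is the age of a countable structure into which all countable labelled graphs embed. All requirements concern at most three vertices, so this structure is itself a labelled graph.
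\end{proof}

Let $\cW$ be the least class of graphs that contains all finite connected graphs with at least one edge and is closed under countable sums and under cones. All its members are rayless.

\begin{theorem}\label{cones}
Every connected graph in $\cW$ has a dual.
\end{theorem}
\begin{proof}
We show by induction that for every $F\in\cW$ there is a countable set $\cE$ such that $(\{F\},\cE)$ is a duality. For finite connected graphs this is Theorem~\ref{css}. A sum fails to map to $X$ if and only if one of its summands does. So for a sum we take the union of the sets belonging to the summands.

Let $\cE$ belong to $F$. It is non-empty, since $F\nto K_1$. Consider the pattern with $T=\cE$, in which any two colours are related and each colour is its own associated graph. A graph $X$ is colourable if and only if $F\nto N_X(v)$ for all $v$, that is, if and only if $\cone(F)\nto X$. So Proposition~\ref{pattern} yields a dual of $\cone(F)$. This completes the induction.

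If $F$ is connected, then it does not map to the sum of the members of $\cE$. This sum is therefore a dual of $F$.
\end{proof}

For this section and the next, we fix an antichain $Q_0,Q_1,\dots$ of finite connected triangle-free graphs of chromatic number at least $5$, such that $\chi(Q_n)$ is strictly increasing. It exists by Erd\H{o}s's theorem: take each $Q_n$ of larger chromatic number than its predecessors, and of girth larger than their orders.

\begin{theorem}\label{nofinite}
For every integer $t\ge2$ there are $2^{\aleph_0}$ maximal antichains of size $t$, distinct even up to equivalence of their members, in which every member has infinite chromatic number. In particular, no member is equivalent to a finite graph.
\end{theorem}
\begin{proof}
For an infinite set $I\subseteq\omega$ put
\[F_I:=\cone\Bigl(\sum_{n\in I}Q_n\Bigr).\]
This is a connected member of $\cW$ of infinite chromatic number. The neighbourhood of every vertex other than the apex is a star. So a homomorphism $F_I\to F_J$ sends the apex to the apex, and it sends each $Q_n$ with $n\in I$ into some $Q_m$ with $m\in J$. Thus $F_I\to F_J$ if and only if $I\subseteq J$.

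Take pairwise disjoint infinite sets $I_1,\dots,I_{t-1}$. By Theorem~\ref{cones}, the antichain $\{F_{I_1},\dots,F_{I_{t-1}}\}$ has a dual $D$. By Lemma~\ref{fromdual}, adding $D$ gives a maximal antichain, and $D$ maps to no rayless graph. In particular, $D$ has infinite chromatic number. The essentially rayless members determine the sets $I_1,\dots,I_{t-1}$ up to order, and there are $2^{\aleph_0}$ choices for these.
\end{proof}

\section{A class of rayless graphs with no Borel criterion for duals}\label{s5}
Theorems~\ref{css} and~\ref{cones} might suggest that every connected rayless graph with an edge has a dual. We now show that this is far from true.

For $n\ge0$ let $W_n:=\cone(C_{2n+3})$ be the odd wheel. Then $W_m\to W_n$ if and only if $m\ge n$. Indeed, for $n\ge1$ only the apex of $W_n$ has a non-bipartite neighbourhood, so the claim reduces to the corresponding one for odd cycles. Wheels are $4$-colourable and contain triangles. Hence they are incomparable with the graphs $Q_i$.

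Let $\preceq$ be a linear order on $\omega$, and let $\le$ be the usual order. Put
\[s_n:=\{i\mid i\le n\text{ and }i\preceq n\},\qquad M_n:=W_n+\sum_{i\in s_n}Q_i.\]
Since $n\in s_n$, no $M_n$ is $4$-colourable. If $M_m\to M_n$, then $W_m\to W_n$ and $m\in s_n$, so $m=n$.

Let $F_\preceq$ consist of disjoint copies of the graphs $\cone(M_n)$, $n\in\omega$, and one further vertex that is adjacent to all their apexes. This graph is connected and non-bipartite. Deleting the further vertex leaves only finite components, so $F_\preceq$ is rayless.

\begin{theorem}\label{wellorder}
The following are equivalent:
\begin{enumerate}
\item $F_\preceq$ belongs to a maximal antichain of size two,
\item $F_\preceq$ has a dual,
\item $\preceq$ is a well-order.
\end{enumerate}
\end{theorem}

For a possibly empty graph $Z$, define its \emph{trace} by $\tau(Z):=\{n\mid M_n\to Z\}$. Directly from the definition of $F_\preceq$ we get
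\begin{equation}\label{crit}
F_\preceq\to X\iff\text{some vertex $v$ of $X$ satisfies }\bigcup_{u\in N_X(v)}\tau(N_X(u))=\omega.
\end{equation}
The existence of a dual will depend on the number of traces.

\begin{lemma}\label{few}
If $\preceq$ is a well-order, then there is a countable set $\cE$ of graphs such that every possibly empty graph $Z$ maps to some $E\in\cE$ with $\tau(E)=\tau(Z)$.
\end{lemma}
\begin{proof}
For $g\le\omega$ let $B_g$ be a dual of $\{W_n\mid n<g\}$. For $g=0$ take $K_\omega$, and for positive finite $g$ use Theorem~\ref{css}. No odd wheel maps to a graph if and only if all its neighbourhoods are bipartite. So $B_\omega$ exists by Proposition~\ref{pattern}, applied with one colour $t\sim t$ and $E_t=K_2$. Let $U_i$ be a dual of $Q_i$. We let $\cE$ consist of the graphs
\[E_{g,K}:=B_g\times\prod_{i\in K}U_i\qquad(g\le\omega,\ K\subseteq\omega\text{ finite}).\]

Let $Z$ be given. If it is empty, we may replace it by $K_1$. Let $g$ be least with $W_g\to Z$, or $g=\omega$ if there is no such number. Then $W_n\to Z$ if and only if $n\ge g$. Put $L:=\{i\mid Q_i\nto Z\}$. If $L=\emptyset$, let $K:=\emptyset$. Otherwise let $j$ be the $\preceq$-least element of $L$, and let $K:=\{i\in L\mid i\le j\}$.

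Every set $s_n$ that meets $L$ also meets $K$. Indeed, if $i\in s_n\cap L$ is not in $K$, then $j<i\le n$ and $j\preceq i\preceq n$, so $j\in s_n\cap K$.

We have $Z\to E_{g,K}$, and hence $\tau(Z)\subseteq\tau(E_{g,K})$. If $n\notin\tau(Z)$, then $n<g$ or $s_n$ meets $K$. In both cases a component of $M_n$ fails to map to a factor of $E_{g,K}$. So $n\notin\tau(E_{g,K})$.
\end{proof}

\begin{lemma}\label{many}
If $F_\preceq$ has a dual, then there are only countably many traces.
\end{lemma}
\begin{proof}
Let $D$ be a dual, and let $Z$ be a graph with $\tau(Z)\ne\omega$. We show that $\tau(Z)$ is the trace of the neighbourhood of a vertex of $D$. This suffices, because $D$ is countable.

Start with $\cone(Z)$, and call its apex $y$. For each $n\notin\tau(Z)$ add a vertex $x_n$ adjacent to $y$. For each such $n$ and each $m\neq n$, add a copy of $\cone(M_m)$ and join its apex $y_{n,m}$ to $x_n$. Before doing so, we replace $Z$ by $\sum_{n\in\tau(Z)}M_n$, which has the same trace, or by $K_1$ if $\tau(Z)=\emptyset$. Call the resulting graph $X$.

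The trace of $N_X(y)$ is $\tau(Z)$, and the trace of $N_X(y_{n,m})$ is $\{m\}$. All other vertices have $4$-colourable neighbourhoods, and hence empty traces. Indeed, $N_X(x_n)$ has no edges, and the neighbourhood of a vertex in the base of one of the cones consists of the apex and a $3$-colourable graph.

For $v=x_n$ the union in \eqref{crit} is $\omega\setminus\{n\}$. Any other vertex $v$ is adjacent to at most one of the vertices $y$ and $y_{n,m}$, so its union is $\tau(Z)$, a singleton, or empty. Hence $F_\preceq\nto X$, and there is a homomorphism $h\colon X\to D$.

The trace of $N_D(h(y))$ contains $\tau(Z)$. Suppose that it contains some $n\notin\tau(Z)$. The vertex $h(x_n)$ is adjacent to $h(y)$ and to all $h(y_{n,m})$ with $m\ne n$. So \eqref{crit} gives $F_\preceq\to D$, which is impossible. Therefore $\tau(N_D(h(y)))=\tau(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wellorder}]
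Statements (1) and (2) are equivalent by Corollary~\ref{whole} and Lemma~\ref{fromdual}.

($3\Rightarrow2$) Take $\cE$ from Lemma~\ref{few}. Consider the pattern with $T=\omega\times\cE$, in which the graph associated with $(n,E)$ is $E$, and
\[(n,E)\sim(n',E')\iff n\notin\tau(E')\text{ and }n'\notin\tau(E).\]
Let $X$ be coloured by $v\mapsto(n_v,E_v)$. For every neighbour $u$ of $v$ we have $\tau(N_X(u))\subseteq\tau(E_u)$ and $n_v\notin\tau(E_u)$. So $F_\preceq\nto X$, by \eqref{crit}.

Conversely, let $F_\preceq\nto X$. For each $v$ choose $n_v$ outside the union in \eqref{crit}. Choose $E_v\in\cE$ with $N_X(v)\to E_v$ and $\tau(E_v)=\tau(N_X(v))$. Then $v\mapsto(n_v,E_v)$ is a colouring. Hence Proposition~\ref{pattern} yields a dual of $F_\preceq$.

($2\Rightarrow3$) Suppose that $\preceq$ is not a well-order. Then there is an infinite set $J\subseteq\omega$ on which $\preceq$ is the reverse of $\le$. For $n\in J$ we have $s_n\cap J=\{n\}$. For a non-empty $I\subseteq J$ let $Z_I:=\sum_{n\in I}M_n$. If $m\in J$ and $M_m\to Z_I$, then $Q_m\to Z_I$, so $m\in s_n$ for some $n\in I$, and thus $m\in I$. Hence $\tau(Z_I)\cap J=I$. So there are uncountably many traces, and by Lemma~\ref{many} there is no dual.
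\end{proof}

As usual, we regard graphs and linear orders on $\omega$ as points of $2^{\omega\times\omega}$.

\begin{corollary}
No Borel set of graphs on $\omega$ contains, among the connected rayless graphs, exactly those that belong to a maximal antichain of size two.
\end{corollary}
\begin{proof}
The graph $M_n$ depends only on the restriction of $\preceq$ to $\{0,\dots,n\}$. If we number the vertices of $F_\preceq$ cone by cone, starting with the further vertex, then the map ${\preceq}\mapsto F_\preceq$ is continuous. By Theorem~\ref{wellorder}, the preimage of such a Borel set would be the set of well-orders of $\omega$. This set is complete coanalytic, and so it is not Borel \cite[\S27]{Kec95}.
\end{proof}

\begin{remark}
The same graphs show that infinite maximal antichains of connected graphs exist. Let $\preceq$ be a well-order, and let $\cF:=\{\cone(M_n)\mid n\in\omega\}$. This is an antichain, since only the apexes have neighbourhoods that are not $4$-colourable. Use the members of $\cE$ with empty trace as colours, any two of them related. Proposition~\ref{pattern} then gives a dual $D$ of $\cF$. Joining the components of $D$ by bridges creates no triangles, so we may take $D$ connected. Since $\Sh_7\to D$, the graph $D$ maps to no member of $\cF$. Thus $\cF\cup\{D\}$ is a maximal antichain.
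\end{remark}

\section{Homomorphisms from shift graphs to rayless graphs}\label{s6}
In this section we prove Theorem~\ref{sparse}. For finite graphs $X$ and $R$, and with any graph of sufficiently large chromatic number in place of $\Sh_k$, the statement is the core of the proof of density by Perles and \Nesetril{} (cf.\ \cite[Ch.~3]{HelNes04}). That argument counts the maps from $X$ to $R$, which is of no use here. We use Ramsey's theorem instead. Homomorphisms from shift graphs have been made canonical in a similar way by Halevi, Kaplan and Shelah \cite[\S3]{HalKapShe22}.

\begin{lemma}\label{ramsey}
Let $X$ and $R$ be graphs with $\Sh_k\times X\to R$. Then there are maps $g_x\colon\omega\to V(R)$, for $x\in V(X)$, such that
\begin{enumerate}
\item if $xy$ is an edge of $X$, then $g_x(i)$ is adjacent to $g_y(i+1)$ for all $i$,
\item each $g_x$ is either eventually constant or finite-to-one.
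\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\colon\Sh_k\times X\to R$ be a homomorphism. Enumerate $V(X)$ as $x_0,x_1,\dots$, with repetitions if $X$ is finite. For each $j$, colour the sets $\{n_1<\dots<n_{2k}\}$ according to whether
\[f\bigl((n_1,\dots,n_k),x_j\bigr)=f\bigl((n_{k+1},\dots,n_{2k}),x_j\bigr).\]
By Ramsey's theorem there are infinite sets $N_0\supseteq N_1\supseteq\cdots$ such that $N_j$ is homogeneous for the $j$-th colouring. Choose $m_0<m_1<\cdots$ with $m_j\in N_j$, and put
\[w_i:=(m_i,\dots,m_{i+k-1}),\qquad g_x(i):=f(w_i,x).\]
Since $w_i$ and $w_{i+1}$ are adjacent in $\Sh_k$, we get (1).

Let $x=x_j$, and consider the pairs $(i,i')$ with $j\le i$ and $i+k\le i'$. By homogeneity, either $g_x(i)=g_x(i')$ for all these pairs, or for none of them. In the first case $g_x$ is constant from $j$ on. In the second case it takes each value at most $j+k$ times.
\end{proof}

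\begin{proof}[Proof of Theorem~\ref{sparse}]
Take the maps $g_x$ from Lemma~\ref{ramsey}. Call $x$ \emph{settled} if $g_x$ is eventually constant, and denote the eventual value by $c(x)$. Call $x$ \emph{wandering} if $g_x$ is finite-to-one. Adjacent settled vertices have adjacent values under $c$. We will extend $c$ to a homomorphism from $X$ to $R$.

First we show that no two wandering vertices $x,y$ are adjacent. Otherwise
\[g_x(0),\ g_y(1),\ g_x(2),\ g_y(3),\ \dots\]
is an infinite walk in $R$ that visits each vertex only finitely often. If we always leave a vertex at the last visit to it, we obtain a ray. This is impossible.

Now let $y$ be wandering. All its neighbours are settled, so we can put
\[C_y:=\{c(x)\mid x\text{ is adjacent to }y\}.\]
Every element of $C_y$ is adjacent to $g_y(i)$ for all sufficiently large $i$. We claim that $C_y$ is finite. Suppose not, and consider any finite path in $R$ that ends in a vertex $a\in C_y$. Choose $b\in C_y$ outside the path. For large $i$ the vertex $g_y(i)$ is adjacent to both $a$ and $b$. It also lies outside the path, because $g_y$ is finite-to-one. So the path can be prolonged by $g_y(i)$ and $b$, and it again ends in $C_y$. Repeating this, we obtain a ray, a contradiction.

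Since $C_y$ is finite, some $g_y(i)$ is adjacent to all elements of $C_y$. Let $c(y)$ be such a vertex. Every edge of $X$ has a settled end, so $c$ is a homomorphism.
\end{proof}

\section{The remaining proof}\label{s7}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (1). Assume (1). Let $\cI$ be the class of all graphs $X$ with $X\to H$ to which no member of $\cA$ maps. Since $\cA$ is non-empty and its members map to $H$, every $X\in\cI$ satisfies $X<H$. By maximality, every $X\in\cI$ maps to a member of $\cA$.

We first find a set $\cD'\subseteq\cA$ with the following properties:
\begin{itemize}
\item[(a)] every $X\in\cI$ maps to a member of $\cD'$,
\item[(b)] if a member of $\cD'$ maps to a rayless graph $R<H$, then so does a member of $\cA\setminus\cD'$.
\end{itemize}

\emph{Case 1: $\cA$ is finite.} Let $\cD'$ consist of the members $D$ such that $\Sh_k\times H\to D$ for some $k$. By Theorem~\ref{sparse}, no member of $\cD'$ maps to a rayless graph $R<H$. So (b) holds.

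For (a), let $X\in\cI$. We may assume that $X$ has an edge, since otherwise $X\to K_2$ and $K_2\in\cI$. Every $A\in\cA$ has a component $C_A$ with $C_A\nto X$. It is not bipartite, because $X$ has an edge. By Lemma~\ref{oddgirth} there is a $k$ such that $C_A\nto\Sh_k$ for all $A\in\cA$. Then no $C_A$ maps to
\[Y:=X+(\Sh_k\times H).\]
Hence $Y\in\cI$, and $Y$ maps to a member of $\cA$. This member belongs to $\cD'$, and $X$ maps to it.

\emph{Case 2: $\cA$ is countable, has at least two members, and consists of connected graphs.} Now $\cI$ is closed under countable sums. Suppose that for every $A\in\cA$ there is an $X_A\in\cI$ with $X_A\nto A$. Then $\sum_A X_A$ lies in $\cI$ and maps to no member, a contradiction. So there is a $D\in\cA$ to which all graphs in $\cI$ map. Put $\cD':=\{D\}$. Then (a) holds.

For (b), take $F\in\cA\setminus\{D\}$ and $k$ with $F\nto\Sh_k$. A member of $\cA$ that maps to $\Sh_k\times F$ maps to $F$, so it equals $F$. This is excluded by the choice of $k$. Hence $\Sh_k\times F\in\cI$, and so $\Sh_k\times F\to D$. By Theorem~\ref{sparse}, $F$ maps to every rayless graph to which $D$ maps.

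These two cases cover our assumptions, and from here on we treat them together. Put $\cF':=\cA\setminus\cD'$. We claim:
\begin{itemize}
\item[($*$)] if $X<H$ maps to no member of $\cD'$, then $F\to R\to X$ for some $F\in\cF'$ and some rayless $R$.
\end{itemize}
Indeed, Lemma~\ref{approx} gives a rayless $R$ with $R\to X$ that maps to no member of $\cD'$. Then $R<H$, and $R\notin\cI$ by (a). So some member of $\cA$ maps to $R$. By (b) it can be chosen in $\cF'$.

Since $\cA$ is an antichain, no graph lies both above a member of $\cF'$ and below a member of $\cD'$. Together with ($*$), this shows that $(\cF',\cD')$ is a duality below $H$.

It remains to identify its two sides. Applying ($*$) to a member $X$ of $\cF'$, we get $F\to R\to X$ with $F\in\cF'$. Then $F=X$, so $X$ is equivalent to the rayless graph $R$. If some $D\in\cD'$ were essentially rayless, then by (b) a member of $\cF'$ would map to $D$, which is impossible. Hence $\cF'=\cF$ and $\cD'=\cD$, and (2) is proved.

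Finally, let all members of $\cA$ be connected. If there are at least two, then $|\cD|=1$ by Case~2. If there is only one, then it belongs to $\cD$ by (a), because $K_1\in\cI$.
\end{proof}

\end{document}
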